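# Optimal qubit cost of protecting measurement-based quantum computation from a common dephasing environment

Claude

*Autonomous unpublished manuscript*

## Abstract

When the qubits of a one-way quantum computer share a dephasing environment, part of the gate fidelity can be regained by waiting for a revival, and all of it by doubling every qubit. We show that the first remedy does not scale and that the second is wasteful when classical feed-forward is fast. We treat the exactly solvable ohmic model with cutoff $\omega_c$, at any coupling and temperature. After preparation we allow only single-qubit measurements, whose outcomes become available after a latency $\tau$. A round of $w$ measurements reaches any fixed fidelity below one with $w^{1/(2\gamma)}$ ancillas, up to logarithms, where $\gamma=(2/\pi)\arcsin e^{-\pi\omega_c\tau}$. We prove a necessary condition for all schemes that leave the cluster qubits in place, and it yields a sharp threshold at $\omega_c\tau=\ln2/2\pi$. Below the threshold our sublinear overhead is optimal up to logarithms. Above it, doubling is asymptotically optimal. For small enough nonzero latency, computations of any polynomial depth can be protected with vanishing relative overhead.

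## I. INTRODUCTION

In measurement-based quantum computation (MBQC), all entanglement is created at the start and the algorithm is a sequence of single-qubit measurements [1]. Later bases depend on earlier outcomes, so most qubits must wait, exposed to their environment. A basic model of this exposure couples all qubits through $\sigma_z$ to one bosonic bath [2]. Arruda, Fanchini, Napolitano, Hornos and Caldeira [3] showed that the cluster-state fidelity then oscillates. For three gates on a five-qubit chain, they found that measuring at a revival gives fidelities of up to $96\%$.

Complete protection is offered by the dual-rail cluster states of Tame, Paternostro and Kim [4], demonstrated in Ref. [5], at a price of one ancilla per qubit. Later stabilizer codes immune to collective rotations also at least double the qubit count [6]. To our knowledge, no cheaper way is known to reach arbitrarily high fidelity with single-qubit measurements and delayed feed-forward. Dynamical decoupling [7] needs no ancillas, but it applies pulses during the computation. Spectator qubits [8] and phase references [9] can reveal the noise, but their readout arrives late, which degrades the correction [10].

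Here we determine what this delay costs. Define

$$
\gamma=\gamma(\tau)=\frac2\pi\arcsin e^{-\pi\omega_c\tau}. \tag{1}
$$

Consider a pattern of $N$ qubits, measured in $D$ rounds of at most $w$ qubits each. We prove three results, in which $\tilde O$ hides powers of $\log(N/\varepsilon)$.

1. A scheme that keeps the cluster qubits in place and uses $r$ ancillas can protect a round only if $w\le r+O(r^{2\gamma}\log^2r)$.
2. Gate fidelity $1-\varepsilon$ is reached with $\tilde O[(N/\varepsilon)^{1/(2\gamma)}]$ ancillas per round. The measurements need not be timed to revivals.
3. If the ancillas are entangled with the cluster in a suitable way, the cost per round approaches $\sqrt w$ as $\omega_c\tau\to0$, for any polynomial depth.

The constructions rest on a block of qubits that is measured early, yet acquires almost exactly the phase that a single qubit would acquire by a later time. To build it we use Carleman's extrapolation formula [11] and Markov's moment theorem [12]. The role of harmonic measure in analytic continuation is classical; see Ref. [13]. We also borrow phase estimation [14], Fourier-state copying [15] and hypercontractivity [16].

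Section II gives the exact dynamics. Section III derives the necessary condition, Sec. IV gives the constructions and the threshold, and Sec. V concludes.

## II. EXACT DYNAMICS WITH TIMED MEASUREMENTS

We set $\hbar=k_B=1$, and in derivations also $\omega_c=1$. The qubits are prepared at time zero, uncorrelated with an environment in equilibrium at temperature $T\ge0$. Qubit $a$ is measured at a time $t_a$ fixed in advance. Measurements are instantaneous, projective and destructive, so a measured qubit no longer couples to the bath. A basis may depend only on outcomes obtained at least $\tau>0$ earlier. No other operation is allowed after preparation.

In the interaction picture, with $\sigma_a\equiv\sigma_z^{(a)}$,

$$
H_I(s)=\sum_{a:\,t_a>s}\sigma_aB(s),\qquad
B(s)=\int_0^\infty d\omega\,\sqrt{J(\omega)}\,\big(e^{i\omega s}a_\omega^\dagger+\text{h.c.}\big).
$$

As in Ref. [3], $J(\omega)=\eta\omega e^{-\omega/\omega_c}$ with $\eta>0$. The commutator $[B(s),B(s')]=-2i\chi(s-s')$, where $\chi(s)=\int J(\omega)\sin\omega s\,d\omega$, is a number. The Magnus series therefore terminates:

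$$
U=\exp\Big[-i\sum_a\sigma_a\Phi(t_a)\Big]\exp\Big[i\sum_{a,b}\theta_{ab}\sigma_a\sigma_b\Big], \tag{2}
$$

$$
\Phi(t)=\int_0^tB(s)\,ds,\qquad \theta_{ab}=\int_0^{t_a}ds\int_0^{\min(s,t_b)}ds'\,\chi(s-s').
$$

Each measurement commutes with the later evolution, so in calculations all measurements may be postponed until after $U$. Equation (2) retains the full memory of the bath between measurements. For a real function $q$,

$$
\Big\langle\Big(\int qB\,ds\Big)^2\Big\rangle=\int_0^\infty d\omega\,S(\omega)\Big|\int q(s)e^{i\omega s}ds\Big|^2, \tag{3}
$$

where $S=J\coth(\omega/2T)\le\eta(\omega+2T)e^{-\omega}$.

A *pattern* acts on $N$ data qubits in an arbitrary state, for instance a cluster carrying an unknown input. Round $k=1,\dots,D$ measures $w_k\le w$ of them at time $t_k$, with $t_{k+1}-t_k\ge\tau$. Output qubits are counted in the last round and are delivered up to known single-qubit byproducts. A scheme has *error at most $\varepsilon$* if it acts as the ideal pattern preceded by a channel $(1-\varepsilon)\,\mathrm{id}+\varepsilon\mathcal N$. Every gate then has fidelity at least $1-\varepsilon$ on every input.

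Both of our bounds use the function

$$
g(z)=\frac2\pi\arcsin e^{-\pi z}.
$$

It is analytic in the strip $|\mathrm{Im}\,z|<1/2$ with the slit $(-\infty,0]$ removed, and $g(\tau)=\gamma$. Its real part lies between $0$ and $1$. It equals $1$ on the slit and $0$ on the edges of the strip. The maximum principle, applied to each half of the strip, gives

$$
0\le\mathrm{Re}\,g(z)\le1-2|\mathrm{Im}\,z|. \tag{4}
$$

Below, $C$ denotes constants that depend only on $\eta,\omega_c,\tau$ and $T$.

## III. A NECESSARY CONDITION FOR HIGH FIDELITY

Consider one round of $w$ data qubits, measured at a time $t\ge\tau$. We call a scheme *in place* if it has two properties:

- It encodes $|x\rangle\mapsto|x\oplus b\rangle|A_{x,b}\rangle$. Here $b$ is a classical, possibly random, string and $|A_{x,b}\rangle$ is any state of $r$ ancillas.
- It measures the data qubits at time $t$ in equatorial bases, of the form $|0\rangle\pm e^{i\phi}|1\rangle$.

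The ancillas may be measured at any fixed times, in any adaptively chosen bases, and the reported result may be any function of the outcomes. This class contains the bare cluster, the dual-rail scheme, and spectator schemes.

**Theorem 1.** *If an in-place scheme measures $\sigma_x$ on all $w$ qubits with error at most $1/10$, then*

$$
w\le r+C\,(r+2)^{2\gamma}\ln^2(r+2). \tag{5}
$$

*The constant does not depend on $t$ or $T$.*

For $r=0$, this says that beyond a fixed width no waiting time $t\ge\tau$ brings the error of a bare round down to $1/10$.

*Proof.* We find a weak displacement of the bath that rotates the data and is almost invisible to the early ancillas. We then show that surviving this rotation takes nearly $w$ ancillas. We may assume $r\le w$.

*Step 1: success as a projector.* Take the input $Z^v|+\rangle^{\otimes w}$, with $v$ uniform in $\{0,1\}^w$. The scheme must report $v$ with probability at least $0.9$. Fix its random choices so that this remains true. Let $\rho$ be the state of the $w+r$ qubits after $U$ for $v=0$. For general $v$ the state is $Z^v\rho Z^v$, with $Z^v$ acting on the data.

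Call an ancilla *early* if it is measured by time $t-\tau$, and *late* otherwise. The data basis $\{|u_o\rangle\}$ depends only on the early record $o$. Because this basis is equatorial, $Z^v$ turns the outcome $u$ into $\ell=u\oplus v$. Changing variables from $v$ to $\ell$, the success probability becomes the average over $\ell$ of $\mathrm{Tr}\,\rho\Pi_\ell$, where

$$
\Pi_\ell=\sum_{o,u}|o\rangle\langle o|\otimes|u_o\rangle\langle u_o|\otimes P^{o,\ell}_u .
$$

Here $P^{o,\ell}_u$ projects onto the late records that are decoded as $\ell\oplus u$. For fixed $o$ and $\ell$, these are mutually orthogonal projectors on a space of dimension at most $2^r$. Choose $\ell$ such that $\Pi=\Pi_\ell$ has $\mathrm{Tr}\,\rho\Pi\ge0.9$.

*Step 2: a hidden rotation.* Let $n=\max\{1,\ \ln(r+2),\ \ln4/(1-\gamma)\}$. For a small $c>0$, define

$$
H(z)=\frac cn\,e^{-n}\cosh\{n[1-g(z)]\}\,e^{-(z-\tau)^2}.
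$$

On the two banks of the slit, $1-g$ takes opposite imaginary values. Hence $H$ is analytic in the whole strip and real on the real axis, and

$$
|H(z)|\le\frac cne^{-n}\quad(z\le0),\qquad \frac c{2n}e^{-n\gamma}\le H(\tau)\le c. \tag{6}
$$

On the edges of the strip $|g'|\le2$, so $H$ and $H'$ have $L^2$ norms at most $Cc$ there. Write $H(z)=\int\hat H(\omega)e^{i\omega z}d\omega$. Shifting the contour to the edges and using Plancherel's identity gives

$$
\int(1+\omega^2)e^{|\omega|}|\hat H|^2d\omega\le Cc^2 .
$$

Now displace the bath modes so that $B(s)\to B(s)+H'(s-t+\tau)$. The required amplitude $\alpha$ satisfies

$$
\|\alpha\|^2=\int_0^\infty\frac{\omega^2|\hat H(\omega)|^2}{J(\omega)}\,d\omega\le Cc^2 .
$$

For a coherent state, this displacement changes any probability by at most $(1-e^{-\|\alpha\|^2})^{1/2}\le\|\alpha\|$. The same bound holds for the thermal state, which is a mixture of coherent states.

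By Eq. (2), the displacement conjugates $\rho$ with $\exp[-i\sum_a\sigma_ah(t_a)]$, where $h(s)=H(s-t+\tau)-H(\tau-t)$. By Eq. (6), the factor acting on the early ancillas is within $2cre^{-n}\le2c$ of the identity. Dropping it changes probabilities by at most $4c$. Choose $c$ so that $\|\alpha\|+4c\le0.1$.

Let $U'$ be the remaining factor and put $\Pi'=U'^\dagger\Pi U'$. Then $\mathrm{Tr}\,\rho\Pi'\ge0.8$. Two projectors obey $\|\Pi+\Pi'\|\le1+\|\Pi\Pi'\|$, so

$$
\|\Pi\Pi'\|\ge0.7. \tag{7}
$$

On the data, $U'$ acts as $e^{-i\lambda Q}$, where $Q$ is the total $\sigma_z$ of the data and $\lambda=h(t)$. By Eq. (6) and the choice of $n$,

$$
\frac c{4n}e^{-n\gamma}\le\lambda\le2c<\frac\pi4. \tag{8}
$$

*Step 3: the overlap is small.* Both projectors are block diagonal in $o$. Within a block, unit vectors in their ranges have the form

$$
|\xi\rangle=\sum_u\sqrt{p_u}\,|u_o\rangle|e_u\rangle,\qquad
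|\xi'\rangle=\sum_u\sqrt{p'_u}\,e^{i\lambda Q}|u_o\rangle|e'_u\rangle .
$$

The families $\{e_u\}$ and $\{e'_u\}$ are each orthonormal. The distributions $p$ and $p'$ are therefore each supported on at most $2^r$ strings.

The kernel $\mathcal K(u,u')=|\langle u_o|e^{i\lambda Q}|u'_o\rangle|^2$ describes independent bit flips of probability $\sin^2\lambda$. By the Cauchy–Schwarz inequality,

$$
|\langle\xi|\xi'\rangle|^2\le\Big[\sum_{u,u'}\sqrt{p_up'_{u'}}\,\mathcal K(u,u')\Big]\Big[\sum_{u,u'}\sqrt{p_up'_{u'}}\,|\langle e_u|e'_{u'}\rangle|^2\Big].
$$

The second bracket is at most one, by $\sqrt{pp'}\le(p+p')/2$ and Bessel's inequality.

For the first bracket we use two-function hypercontractivity [16]. If $u$ is uniform and $u'$ is obtained by flipping each bit with probability $(1-\varrho)/2$, where $0\le\varrho\le1$, then

$$
\mathbb E\,f(u)f'(u')\le\|f\|_{1+\varrho}\|f'\|_{1+\varrho}.
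$$

Take $\varrho=\cos2\lambda$, $f=(2^wp)^{1/2}$ and $f'=(2^wp')^{1/2}$. These functions have unit $2$-norm and supports of density at most $2^{r-w}$. Hölder's inequality bounds each of their $(1+\varrho)$-norms by $2^{-(w-r)\tan^2\lambda/2}$. Thus

$$
\|\Pi\Pi'\|^2\le2^{-(w-r)\tan^2\lambda}.
$$

With Eq. (7) this gives $w-r\le2/\lambda^2$, and Eq. (8) then yields Eq. (5). $\square$

## IV. PROTECTED FIDELITY IN AN MBQC

### A. Qubits measured in advance

**Lemma 1.** *Let $0<\delta<1/2$. There is a window length $W\le C\sqrt{\ln(1/\delta)}$ with the following property. For every $t\ge\tau+W$ there are times $s_1,\dots,s_A\in[t-\tau-W,\,t-\tau]$ and signs $e_i=\pm1$ such that $\hat\Phi=\sum_ie_i\Phi(s_i)$ satisfies*

$$
\big\langle[\Phi(t)-\hat\Phi]^2\big\rangle\le\delta^2,\qquad A\le C\,\delta^{-(1-\gamma)/\gamma}\ln^C(2/\delta). \tag{9}
$$

*Proof.* Equation (3) is invariant under time shifts, so we move the origin to $t-\tau$. Regard $F(z)=(e^{i\omega z}-1)/i\omega$ as a vector in $L^2(S\,d\omega)$. By Eq. (3), the variance of a real combination of the operators $\int_0^sB$ is the squared norm of the same combination of the $F(s)$. The bound on $S$ makes $F$ analytic for $|\mathrm{Im}\,z|<1/2$, with

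$$
\|F'(z)\|\le\frac C{1-2|\mathrm{Im}\,z|},\qquad\|F(z)\|\le\frac{C|z|}{1-2|\mathrm{Im}\,z|}.
$$

For an integer $n\ge2$, the Carleman kernel

$$
\Xi(z)=\frac{\exp\{n[g(z)-\gamma]-(z-\tau)^2\}}{z-\tau}
$$

has residue one at $z=\tau$. Apply Cauchy's formula to $F\Xi$ on the slit strip $2|\mathrm{Im}\,z|<1-1/n$. On its two edges $|e^{ng}|\le e$ by Eq. (4), so they contribute at most $Cne^{-n\gamma}$ in norm. The slit contributes $\int_{-\infty}^0\mu(s)F(s)\,ds$, with a real weight

$$
\mu(s)=\frac1\pi\,\mathrm{Im}\,\Xi(s+i0),\qquad|\mu(s)|\le Ce^{n(1-\gamma)}e^{-s^2}.
$$

Cutting this integral at $-W$, with $W=\lceil\sqrt n\,\rceil$, costs at most $Ce^{-n\gamma}$. Put $q(s)=-\int_{-W}^s\mu$ and integrate by parts, using $F(0)=0$:

$$
\Big\|F(\tau)-\int_{-W}^0qF'\,ds\Big\|\le Cne^{-n\gamma},\qquad|q|\le\Lambda:=\big\lceil Ce^{n(1-\gamma)}\big\rceil. \tag{10}
$$

It remains to make $q$ integer valued. Divide $[-W,0]$ into cells of length $1/4$, and put $d=2n$. On each cell there is a function $q^*$, with values $\pm\Lambda$ and at most $d$ sign changes, whose moments of order below $d$ equal those of $q$ [12].

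To see this, maximize the moment of order $d$ over all functions bounded by $\Lambda$ that have the prescribed lower moments. The maximizer $q^*$ gives a boundary point of the compact convex set of moment vectors. A supporting hyperplane then provides a nonzero polynomial $P$ of degree at most $d$ for which $q^*$ maximizes $\int Pq^*$. Hence $q^*=\Lambda\,\mathrm{sgn}\,P$.

The function $F'$ is bounded on the disk of radius $1/4$ about the center of each cell. On the cell it is therefore within $C2^{-d}$ of a polynomial of degree below $d$. Replacing $q$ by $q^*$ in Eq. (10) adds an error of at most $C\Lambda W4^{-n}\le Ce^{-n\gamma}$.

Finally, return to the original time axis. Consider the integer-valued step function that equals $1$ before the window, $1+q^*$ inside it, and $0$ after it. Resolving its jumps into unit steps writes it as $\sum_ie_i\mathbf 1[s<s_i]$. Then $\hat\Phi=\Phi(t-\tau)+\int q^*B$, and the number of steps is $A\le C\Lambda Wd$. Taking the least $n$ with $Cne^{-n\gamma}\le\delta$ gives Eq. (9). $\square$

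Now take $A$ qubits and measure qubit $i$ at time $s_i$. Let $|\bar0\rangle$ be the product state with $\sigma_i=e_i$, and $|\bar1\rangle$ the one with $\sigma_i=-e_i$. We call this encoded qubit an *advanced qubit*. It enters Eq. (2) through $\bar\sigma\hat\Phi$, almost as if it were measured at time $t$.

Its observables $\bar X=\prod_iX_i$ and $\bar Y=e_1Y_1\prod_{i>1}X_i$ are read by single-qubit measurements in fixed bases. Apart from their product, the outcomes are uniformly random and carry no information. The result is available by time $t$.

We assign advanced qubits to each round $k$, with phase operator $\hat\Phi_k$ and residual $R_k=\Phi(t_k)-\hat\Phi_k$. Let $Q_k$ and $L_k$ be the total $\sigma_z$ of the data qubits and of the advanced qubits of that round. All commutators of the bath operators involved are numbers, so Eq. (2) factorizes exactly:

$$
U=e^{-i(Q_D+L_D)\hat\Phi_D}\cdots e^{-i(Q_1+L_1)\hat\Phi_1}\;e^{-i\sum_kQ_kR_k}\;V^\dagger. \tag{11}
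$$

Here $V$ is the exponential of $i$ times a real quadratic form in the $Q_k$ and $L_k$. It is an Ising gate fixed by $J$ and the schedule, independent of the temperature and of the measurement angles. We apply $V$ as the last step of the preparation, which cancels $V^\dagger$.

As the first step of the preparation we apply a uniformly random mask $X^b$ to the data. It is undone by the choice of measurement bases.

**Lemma 2.** *Let $|E\rangle$ purify the bath. Suppose that, between masking and unmasking, a scheme acts as $|x\rangle|E\rangle\mapsto|x\rangle|E_x\rangle$, where $E_x$ includes all ancilla records. If $\mathbb E_x\|E_x-E_*\|^2\le\varepsilon$ for uniform $x$ and some vector $E_*$, then the scheme has error at most $\varepsilon$.*

*Proof.* Expand $E_x=\sum_v(-1)^{v\cdot x}\hat E_v$. Averaging over the mask removes cross terms and leaves the channel $\rho\mapsto\sum_v\|\hat E_v\|^2Z^v\rho Z^v$. Since $\hat E_0$ is the mean of the unit vectors $E_x$,

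$$
1-\|\hat E_0\|^2=\mathbb E_x\|E_x-\hat E_0\|^2\le\mathbb E_x\|E_x-E_*\|^2 .\qquad\square
$$

For uniform $x$, the $Q_k$ are independent, with mean zero and variance $w_k$. The residual factor in Eq. (11) acts on the undisturbed bath, so

$$
\mathbb E_x\big\|\big(e^{-i\sum_kQ_kR_k}-1\big)E\big\|^2\le\sum_kw_k\langle R_k^2\rangle\le N\delta^2. \tag{12}
$$

We also need nonadaptive phase estimation [14].

**Lemma 3.** *Take $2m$ copies of each state $|0\rangle+e^{i2^j\psi}|1\rangle$, for $0\le j<K$. Measure half of the copies in the $X$ basis and half in the $Y$ basis. Except with probability $p_f=4Ke^{-m/18}$, the outcomes determine $\psi$ modulo $2\pi$ to within $\pi/(3\cdot2^K)$.*

*Proof.* By Hoeffding's inequality, except with probability $p_f$, all sample means are within $1/3$ of $\cos2^j\psi$ and $\sin2^j\psi$. They then give angles $\psi_j$ within $\pi/6$ of $2^j\psi$. Put $\hat\psi_0=\psi_0$, and let $\hat\psi_j$ be the solution of $2^j\hat\psi_j\equiv\psi_j$ nearest to $\hat\psi_{j-1}$. If the error of $\hat\psi_{j-1}$ is below $2^{1-j}\pi/6$, then $2^j\hat\psi_{j-1}$ is within $\pi/2$ of $\psi_j$. The correct branch is therefore selected, and the error of $\hat\psi_j$ is below $2^{-j}\pi/6$. $\square$

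### B. Ancillas that estimate the phase

**Theorem 2.** *Every pattern with $t_1\ge\tau+C\sqrt{\ln(2N/\varepsilon)}$ can be run with error at most $\varepsilon$ using*

$$
\tilde O\big[(N/\varepsilon)^{1/(2\gamma)}\big]
$$

*ancillas per round. The bound does not depend on the duration of the computation.*

*Proof.* For each round and each $j<K$, prepare $2m$ Greenberger–Horne–Zeilinger states, each made of $2^j$ advanced qubits. A rotation $e^{-i\phi L_k}$ gives such a state the relative phase $2^j\cdot2\phi$. Lemma 3 turns the record $o$ into an estimate $\hat\phi(o)$. For every $\phi$, this estimate is within $2^{-K}$ of $\phi$ modulo $\pi$, except with probability $p_f$. It is available at time $t_k$, and we apply $e^{iQ_k\hat\phi(o)}$ by rotating the measurement bases of the round.

Let $a(o|\phi)$ be the amplitude of the record $o$. By Eq. (11),

$$
E_x=G_D(Q_D)\cdots G_1(Q_1)\,e^{-i\sum_kQ_kR_k}E,
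$$

where

$$
G_k(Q)=\sum_o|o\rangle\,e^{iQ[\hat\phi(o)-\hat\Phi_k]}\,a(o|\hat\Phi_k)
$$

is an isometry. Its mean $\bar G_k$ over $Q_k$ has the exponential replaced by $\cos^{w_k}[\hat\phi(o)-\hat\Phi_k]$. Let $G_k^*$ be the isometry with the exponential replaced by the sign of that expression.

Both operators are functions of the single observable $\hat\Phi_k$. Using $1-|\cos\vartheta|^{w_k}\le w_k\vartheta^2/2$ at each point of its spectrum gives

$$
\|\bar G_k-G_k^*\|\le\tfrac12w_k4^{-K}+\sqrt{p_f}.
$$

This is an operator bound, so it holds however strongly the other rounds have disturbed the bath.

Put $E_*=G_D^*\cdots G_1^*E$. Independence of the $Q_k$ and a telescoping sum give

$$
\mathbb E_x\|G_D\cdots G_1E-E_*\|^2=2-2\,\mathrm{Re}\langle E_*|\bar G_D\cdots\bar G_1E\rangle\le N4^{-K}+2D\sqrt{p_f}.
$$

Together with Eq. (12), the root-mean-square distance between $E_x$ and $E_*$ is at most

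$$
\delta\sqrt N+\big(N4^{-K}+2D\sqrt{p_f}\big)^{1/2}.
$$

Choose $\delta^2=\varepsilon/4N$, the least $K$ with $4^K\ge8N/\varepsilon$, and $m=O(\log(2N/\varepsilon))$ such that $2D\sqrt{p_f}\le\varepsilon/8$. Lemma 2 then bounds the error by $\varepsilon$. A round uses fewer than $2^{K+1}mA$ ancillas. By Eq. (9), the exponent of $N/\varepsilon$ in this number is $\frac12+\frac{1-\gamma}{2\gamma}=\frac1{2\gamma}$. $\square$

For equatorial measurements this scheme is in place, so we can compare it with Theorem 1. Fix $0<\varepsilon\le1/10$ and a measurement time as in Theorem 2. Let $r_*(w)$ be the least number of ancillas with which an in-place scheme runs one round of $w$ equatorial measurements, at arbitrary angles, with error at most $\varepsilon$. The dual-rail scheme gives $r_*\le w$. By Eq. (1), $\gamma>1/2$ exactly when $\omega_c\tau<\ln2/2\pi\approx0.110$. Theorems 1 and 2 therefore give

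$$
r_*(w)=
\begin{cases}
w^{1/(2\gamma)}(\log w)^{\pm O(1)}, & \omega_c\tau<\ln2/2\pi,\\[3pt]
w-O(w^{2\gamma}\log^2w), & \omega_c\tau>\ln2/2\pi.
\end{cases} \tag{13}
$$

For example, $\omega_c\tau=0.05$ gives the exponent $1/(2\gamma)\approx0.77$.

### C. Ancillas that cancel the phase

The relative overhead in Theorem 2 vanishes only when the depth is small compared with the width, because the estimation errors of the rounds add up. We remove this restriction by making the advanced qubits carry the opposite of the data's total $\sigma_z$.

**Theorem 3.** *There is an absolute constant $\nu$ such that, with $\gamma'=\gamma(\nu\tau)$, every pattern with $t_1\ge\nu\tau+C\sqrt{\ln(2N/\varepsilon)}$ can be run with error at most $\varepsilon$ using*

$$
\tilde O\big[\sqrt w\,(N/\varepsilon)^{(1-\gamma')/(2\gamma')}\big]
$$

*ancillas per round.*

*Proof.* Let $|x_k|$ be the Hamming weight of the masked data of round $k$. For $M=2^K$, define

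$$
c_k=\lfloor w_k/2\rfloor-M/2,\qquad y=(|x_k|-c_k)\bmod M .
$$

Call $x$ *typical* if $0\le|x_k|-c_k<M$ in every round. By Hoeffding's inequality, some $M=O(\sqrt{w\log(2N/\varepsilon)})$ makes the atypical fraction at most $\varepsilon/36$.

*Cancellation.* During preparation, compute $y$ coherently into a counter of $K$ dual-rail qubits, which do not couple to the bath. Copy the complement of bit $j$ of $y$ into $2^j$ advanced qubits, built with lead time $\nu\tau$ in place of $\tau$. Then $L_k=2y-M+1$, while $Q_k=w_k-2|x_k|$. So $Q_k+L_k$ takes the same value for all typical $x$, and the corresponding factors in Eq. (11) do not depend on $x$.

Measure $\bar X$ on all the advanced qubits. The outcomes are uniformly random and leave only known $Z$ byproducts on the counter.

*Erasure.* The counter is still entangled with the data. To erase it, we apply the Fourier-state copying map of Ref. [15]:

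$$
|y\rangle\mapsto M^{\frac12-m}\sum_{y_1+\dots+y_{2m}\equiv y}|y_1\cdots y_{2m}\rangle
=M^{-1/2}\sum_{\kappa=0}^{M-1}e^{-2\pi i\kappa y/M}|f_\kappa\rangle^{\otimes2m}. \tag{14}
$$

Here the congruence is modulo $M$, and $|f_\kappa\rangle$ is the product of the states in Lemma 3 with $\psi=2\pi\kappa/M$. The measurement of that lemma returns $\hat\kappa=\kappa$ except with probability $p_f$. We then apply $e^{2\pi i\hat\kappa(|x_k|-c_k)/M}$, a collective $z$ rotation of the data, through their measurement bases.

After this rotation, the terms with $\hat\kappa=\kappa$ do not depend on $y$. The other terms have total norm at most $M^{-1/2}M\sqrt{p_f}=\sqrt{Mp_f}$. The record vector for any $y$ is thus within $2\sqrt{Mp_f}$ of the one for $y=0$.

*Timing.* The map (14) must take only a constant number of rounds. It consists of preparing $y_2,\dots,y_{2m}$ in uniform superposition, computing $y_1$, and uncomputing $y$ from $\sum_iy_i$. We use three known facts:

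- Iterated addition has polynomial-size threshold circuits of constant depth [17].
- Threshold gates have exact polynomial-size quantum circuits of constant depth with unbounded fan-out [18].
- A fan-out circuit of depth $d$ and size $s$ is simulated by an equatorial measurement pattern of depth $O(d)$ and size $O(s^3)$ [19].

So Eq. (14) and the final measurement form a pattern with $\mathrm{poly}(Km)$ qubits and a constant number $\nu-1$ of rounds. We attach it to the counter during preparation and encode it in dual rails. Each of its measurements is then a pair of simultaneous single-qubit measurements [4], and the $Z$ byproducts only shift measurement angles. Its rounds take place at $t_k-(\nu-1)\tau,\dots,t_k-\tau$, so $\hat\kappa$ is available at $t_k$.

*Error.* Let $E_*$ consist of the records for $y=0$ and the bath vector obtained from the $x$-independent factors in Eq. (11). Atypical strings are at distance at most $2$ from it. With Eq. (12), the root-mean-square distance between $E_x$ and $E_*$ is at most

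$$
\delta\sqrt N+2D\sqrt{Mp_f}+2\sqrt{\varepsilon/36}.
$$

Choose $\delta^2=\varepsilon/9N$ and $m=O(\log(2N/\varepsilon))$, so that each term is at most $\sqrt\varepsilon/3$. Lemma 2 applies. A round uses $(M-1)A+\mathrm{poly}(Km)$ ancillas, and Eq. (9) with $\gamma'$ gives the stated count. $\square$

Suppose that all rounds have $w$ qubits and that $N/\varepsilon\le w^a$. The total number of qubits is then $(1+o(1))N$ whenever $\gamma'>a/(a+1)$. For every $a$, this holds once $\omega_c\tau$ is below a positive constant depending only on $a$.

The results extend to other environments. The constructions use only an upper bound $J\le C\omega e^{-\omega/\omega_c}$, and Theorem 1 uses only a lower bound of the same form.

- For a Gaussian or sharp cutoff, the upper bound holds with arbitrarily small $\omega_c$. Then $w^{1/2+o(1)}$ ancillas per round suffice at any fixed latency and any polynomial depth.
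- For a Drude cutoff, the lower bound holds with arbitrarily large $\omega_c$. The dual-rail scheme is then asymptotically optimal among in-place schemes at every $\tau>0$.

## V. CONCLUSION

For MBQC in a common ohmic dephasing environment, we have shown how to reach gate fidelities arbitrarily close to one without pulses, without relying on revivals, and with a vanishing fraction of extra qubits. The cost is set by the product of the feed-forward latency and the bath cutoff. For one round and in-place schemes, Eq. (13) gives the optimal cost on both sides of the threshold $\omega_c\tau=\ln2/2\pi$.

The gain is asymptotic, and for a five-qubit chain the dual-rail scheme remains cheaper. We assume ideal preparation and measurements. Unlike the dual-rail scheme, our constructions also require knowledge of $J$, precise timing, and the long-range Ising gate $V$. It remains open whether encodings that are not in place can move the threshold, and what the optimal cost is for deep patterns.

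## References

[1] R. Raussendorf and H. J. Briegel, Phys. Rev. Lett. **86**, 5188 (2001).

[2] J. H. Reina, L. Quiroga, and N. F. Johnson, Phys. Rev. A **65**, 032326 (2002).

[3] L. G. E. Arruda, F. F. Fanchini, R. d. J. Napolitano, J. E. M. Hornos, and A. O. Caldeira, arXiv:1201.4894.

[4] M. S. Tame, M. Paternostro, and M. S. Kim, arXiv:0708.0969.

[5] R. Prevedel *et al.*, arXiv:0708.0960.

[6] Y. Ouyang, arXiv:2010.00538; J. Hu, Q. Liang, N. Rengaswamy, and R. Calderbank, arXiv:2011.00197; C.-Y. Lai, P.-H. Liou, and Y. Ouyang, arXiv:2507.10395.

[7] L. Viola and S. Lloyd, Phys. Rev. A **58**, 2733 (1998); G. S. Uhrig, Phys. Rev. Lett. **98**, 100504 (2007).

[8] H. Song, A. Chantasri, B. Tonekaboni, and H. M. Wiseman, arXiv:2205.12567; K. Singh *et al.*, arXiv:2208.11716.

[9] S. D. Bartlett, T. Rudolph, and R. W. Spekkens, Rev. Mod. Phys. **79**, 555 (2007).

[10] A. Lingenfelter and A. A. Clerk, arXiv:2212.06821.

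[11] L. Aizenberg, *Carleman's Formulas in Complex Analysis* (Kluwer, 1993).

[12] M. G. Krein and A. A. Nudel'man, *The Markov Moment Problem and Extremal Problems* (AMS, 1977).

[13] L. N. Trefethen, arXiv:1908.11097; Y. Grabovsky and N. Hovsepyan, arXiv:1812.05715.

[14] A. Yu. Kitaev, arXiv:quant-ph/9511026; B. L. Higgins *et al.*, New J. Phys. **11**, 073023 (2009); S. Kimmel, G. H. Low, and T. J. Yoder, Phys. Rev. A **92**, 062315 (2015).

[15] R. Cleve and J. Watrous, Proc. 41st IEEE FOCS, 526 (2000).

[16] R. O'Donnell, *Analysis of Boolean Functions* (Cambridge, 2014), Chaps. 9 and 10. For other uncertainty principles derived from hypercontractivity, see Y. Polyanskiy and A. Samorodnitsky, arXiv:1606.07491.

[17] A. K. Chandra, L. Stockmeyer, and U. Vishkin, SIAM J. Comput. **13**, 423 (1984).

[18] P. Høyer and R. Špalek, Theory Comput. **1**, 81 (2005); Y. Takahashi and S. Tani, arXiv:1112.6063.

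[19] D. Browne, E. Kashefi, and S. Perdrix, arXiv:0909.4673.
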